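\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\emb}[1]{\overset{#1}{\hookrightarrow}}
\newcommand{\bu}{\mathbf u}
\newcommand{\D}{\mathcal D}
\newcommand{\sect}[1]{\vspace{3mm}\begin{center}\textbf{#1}\end{center}}
\newcommand{\head}[1]{\par\vspace{3mm}{\bf #1}}

\begin{document}

\title{\bf Factorization of Banach function spaces\\ and a Krivine theorem for couples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}
\begin{abstract}
\noindent{\footnotesize Lozanovski{\u\i}'s theorem $L^1\equiv E\odot E'$ leads to the problem of finding all couples of Banach ideal spaces for which $F=E\odot M(E,F)$. We treat this problem for arbitrary spaces with the Fatou property. Factorization holds exactly when $E\odot F'$ is normable. If $E$ has finite cotype, it holds exactly when $E$ is $F$-perfect. The main result identifies the obstructions. Every infinite-dimensional couple $(E,F)$ contains an extremal couple $(l^p,l^q)$, locally and almost isometrically, through geometric means on common disjoint blocks. Factorization holds if $p>q$ and fails if $p<q$, while $p=q$ is possible only if $l^p$ is disjointly finitely representable in both spaces. Isometric factorization holds if and only if no $(l^p,l^q)$ with $p<q$ occurs in the iterated mixed norm couple. The proofs rest on a simultaneous Krivine theorem for several lattices.}
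\end{abstract}

\sect{1. Introduction and preliminaries}

Lozanovski{\u\i} [Lo69] proved that an integrable function can be split into a factor from a prescribed Banach ideal space $E$ and a factor from its K\"othe dual $E'$, with arbitrarily small loss in the norm. In symbols, $L^1\equiv E\odot E'$, where
$$E\odot G=\{xy: x\in E,\ y\in G\},\qquad \|z\|_{E\odot G}=\inf_{z=xy}\|x\|_E\|y\|_G .$$
For another target $F$, the role of $E'$ passes to the space $M(E,F)$ of pointwise multipliers from $E$ to $F$, with the operator norm. Kolwicz, Le\'snik and Maligranda [KLM14] asked for which couples
\begin{equation}\label{iso}
F\equiv E\odot M(E,F),
\end{equation}
and they also studied the version with equivalent norms,
\begin{equation}\label{fac}
F=E\odot M(E,F).
\end{equation}
For $E=l^p$ and $F=l^q$ both statements are true if $p\ge q$ and false if $p<q$.

Factorization is known when $E$ is $p$-convex and $F$ is $p$-concave, and this condition is necessary if one of the spaces is $L^p$ (see [Re81], [Ni85] and [Sc10]). Bollob\'as and Leader [BL95] obtained (\ref{iso}) in finite dimensions under a smoothness assumption. Other results concern particular classes, such as Lorentz, Marcinkiewicz, Orlicz, Calder\'on--Lozanovski{\u\i} and Ces\`aro spaces (see [KLM14], [LeT17], [KLM19], [KT24a] and [KT24b]). A general necessary condition is that $E$ be {\it $F$-perfect}, that is, $M(M(E,F),F)=E$. An example of Bollob\'as and Brightwell [BB00] shows that isometric perfectness does not imply (\ref{iso}).

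Our aim is to answer both questions with no assumption other than the Fatou property, and to show that the couples $(l^p,l^q)$ govern the general case.

Throughout, a {\it space} is a real Banach ideal space on a complete $\sigma$-finite measure space $(\Omega,\mu)$ which has a weak unit and the Fatou property. Thus $M(E,F)$ is a space exactly when it has full support. We write $B_X$ for the unit ball, and $X\emb{C}Y$ if $\|x\|_Y\le C\|x\|_X$ for all $x\in X$. The symbols $=$ and $\equiv$ denote equality with equivalent and with equal norms. The {\it power} $X^{(r)}$, $r>0$, has the quasi-norm $\||x|^r\|_X^{1/r}$. For $r$-convexity, $r$-concavity, lower estimates and cotype we refer to [LT79]. We put
$$p(X)=\sup\{r: X\text{ is $r$-convex}\},\qquad q(X)=\inf\{r: X\text{ is $r$-concave}\}.$$
The space $l^p$ is {\it disjointly finitely representable} in $X$ if, for all $k$ and $\varepsilon>0$, some $k$ disjoint elements of $X$ are $(1+\varepsilon)$-equivalent to the unit basis of $l^p_k$. The following known facts will be used.

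\begin{itemize}
\item[(F1)] We have $X''\equiv X$. If $u\ge0$ and $\int u=1$, then $u=xx'$ with $0\le x\in B_X$ and $0\le x'\in B_{X'}$ [Lo69]. We take both factors to vanish where $u$ does.

\item[(F2)] The Calder\'on product $X^{1-\theta}Y^\theta\equiv X^{(1/(1-\theta))}\odot Y^{(1/\theta)}$ is a space, and powers commute with $\odot$ [KLM14, Theorem 1 and Corollary 1]. Hence a finite product of powers of spaces is a power of a space and has the Fatou property. In particular, $X\odot Y\equiv(X^{1/2}Y^{1/2})^{(1/2)}$. Also $(X\odot Y')'\equiv M(X,Y)$, since $Y''\equiv Y$.

\item[(F3)] Let $X$ be a product of two spaces, and suppose that the gauge of ${\rm conv}\,B_X$ is a norm. Then $X'$ is a space, and every $x\ge0$ with $\|x\|_{X''}<1$ is the limit of an increasing sequence of nonnegative functions from ${\rm conv}\,B_X$. This is the Lorentz--Luxemburg theorem [Za67, \S71] for that gauge.

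\item[(F4)] A space $X$ is $r$-concave with constant $K$ if and only if $X'$ is $r'$-convex with constant $K$. A lower $r$-estimate implies $s$-concavity for all $s>r$. Finite cotype is equivalent to $q(X)<\infty$, and if $q(X)=\infty$, then $l^\infty$ is disjointly finitely representable in $X$. The space $X$ is superreflexive if and only if $X$ and $X'$ have finite cotype (see [LT79, Sections 1.d and 1.f]).
\end{itemize}

In Section 2 we recall the entropy of a space and prove that (\ref{fac}) is equivalent to normability of $E\odot F'$, with equality of the best constants (Theorem 1).

In Section 3 we show that $F$-perfectness is sufficient for factorization whenever $E$ has finite cotype. For such $E$, Lozanovski{\u\i}'s theorem is therefore valid with an arbitrary target in place of $L^1$.

Section 4 contains the main tool, a Krivine theorem for several spaces at once (Theorem 3).

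In Section 5 we deduce that (\ref{fac}) holds unless $(E,F)$ contains a couple $(l^p,l^q)$ with $p\le q$, and fails if it contains one with $p<q$ (Theorem 4). This is an exact criterion when $E$ and $F$ have no $l^p$ in common. Theorem 5 is an exact criterion of the same kind for (\ref{iso}), valid for all couples. We also extend Pisier's extrapolation theorem.

Section 6 settles the problem for mixed norm spaces with different orders of the variables. It also shows that the cotype assumption of Section 3 cannot be removed.

\sect{2. On the entropy of product spaces}

The functional below comes from Gillespie's proof [Gi81] of Lozanovski{\u\i}'s theorem. Its theory was built by Kalton [Ka92], to whom Lemma 1 is essentially due.

Given a finite list of spaces, call a set $A$ {\it admissible} if $\chi_A\in X\cap X'$ for every $X$ on the list. Such sets have finite measure, and $\Omega$ is the union of an increasing sequence of them. Let $\D$ be the cone of bounded functions $u\ge0$ with admissible support. It does not change when we add duals, Calder\'on products or spaces $L^r$ to the list. A {\it density} is an element of $\D$ with integral $1$. The {\it entropy} of $X$ is
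$$\Phi_X(u)=\sup_{x\in B_X}\int u\log|x|\,d\mu,\qquad u\in\D .$$
It is finite, positively homogeneous and subadditive. The same definition applies to products and powers, and gives
$$\Phi_{X\odot Y}=\Phi_X+\Phi_Y,\qquad \Phi_{X^{(r)}}=\Phi_X/r .$$

A {\it system} is a finite sequence $\bu=(u_i)$ in $\D$. It is {\it normalized} if $\sum\int u_i=1$. A {\it frame} is a finite sequence of disjoint densities. We put
$$\Delta_X(\bu)=\sum\Phi_X(u_i)-\Phi_X\Big(\sum u_i\Big),\qquad I=\Delta_{L^1},$$
and $H(t)=\sum t_i\log(|t|/t_i)$ for a nonnegative vector $t$, where $|t|=\sum t_i$.

\head{Lemma 1.} {\it Let $X,Y$ be spaces.
\begin{itemize}
\item[(i)] $\Phi_X+\Phi_{X'}=\Phi_{L^1}$. If a density $u=xx'$ is factorized as in {\rm (F1)}, then $\Phi_X(u)=\int u\log x$. In particular, $\Phi_{L^1}(u)=\int u\log u$.
\item[(ii)] For $0\ne x\in\D$ we have $\log\|x\|_X=\sup_u\{\int u\log x-\Phi_X(u)\}$, where $u$ runs over the densities supported in ${\rm supp}\,x$. Hence $X\emb{C}Y$ if and only if $\Phi_X\le\Phi_Y+\log C$ on densities. The same is true for powers of spaces.
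\item[(iii)] If $\bu$ is a system and $t_i=\int u_i$, then $0\le\Delta_X(\bu)\le I(\bu)\le H(t)$. The last inequality is an equality when the $u_i$ are disjoint.
\item[(iv)] If $u\in\D$ and $A_n\uparrow\Omega$, then $\Phi_X(u\chi_{A_n})\to\Phi_X(u)$.
\end{itemize}}

\begin{proof}
(i) Jensen's inequality gives $\int u\log|f|\le\int u\log u$ for $f\in B_{L^1}$. Hence $\Phi_X(u)+\Phi_{X'}(u)\le\Phi_{L^1}(u)=\int u\log u$, and the factors $x,x'$ give equality.

(ii) The supremum is clearly at most $\log\|x\|_X$. For a bounded $0\le y\in B_{X'}$ with $\int xy>0$, put $u=xy/\int xy$. By (i),
$$\int u\log x-\Phi_X(u)\ge\int u\log(xy/u)=\log\int xy,$$
and the formula follows from $X''\equiv X$. It yields the embedding on $\D$, and the Fatou property extends the embedding to all functions. For $X^{(r)}$ apply the formula to $x^r$.

(iii) The numbers $\Delta_X(\bu)$ and $\Delta_{X'}(\bu)$ are nonnegative and add up to $I(\bu)$. With $u=\sum u_i$ we have
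\begin{equation}\label{inf}
I(\bu)=H(t)+\sum\int u_i\log(u_i/u).
\end{equation}

(iv) Let $A={\rm supp}\,u$, $v=u\chi_{\Omega\setminus A_n}$ and $\eta=\int v$. By Jensen's inequality,
$$-\eta\log\|\chi_A\|_X\le\Phi_X(v)\le\eta\log(\|u\|_\infty\|\chi_A\|_{X'}/\eta).$$
Thus $\Phi_X(v)\to0$, and $\Delta_X(u\chi_{A_n},v)\to0$ by (iii).
\end{proof}

By (iv), an inequality between entropies may be checked after finitely many spaces have been added to the list. We do this without further comment.

The next theorem combines Kalton's formalism with the cancellation method of Schep [Sc10].

\head{Theorem 1.} {\it Let $E,F$ be spaces and $C\ge1$. The following are equivalent:
\begin{itemize}
\item[(i)] $F\emb{C}E\odot M(E,F)$;
\item[(ii)] $\|\sum z_i\|_{E\odot F'}\le C\sum\|z_i\|_{E\odot F'}$ for all finite sequences $(z_i)$;
\item[(iii)] $\Delta_E(\bu)\le\Delta_F(\bu)+\log C$ for all normalized systems $\bu$.
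\end{itemize}
Thus {\rm (\ref{fac})} holds if and only if $E\odot F'$ is normable, and {\rm (\ref{iso})} holds if and only if its quasi-norm is a norm.}

\begin{proof}
Put $M=M(E,F)$ and $X=E\odot F'$. We always have $E\odot M\emb{1}F$.

(i)$\Rightarrow$(iii). Here $M$ has full support and $\Phi_M\le\Phi_F-\Phi_E\le\Phi_M+\log C$ on densities. Therefore $\Delta_F-\Delta_E\ge\Delta_M-\log C\ge-\log C$.

(iii)$\Rightarrow$(ii). By the Fatou property we may assume that $0\ne z_i\in\D$. Let $u$ be a density supported in the support of $z=\sum z_i$. Put $u_i=uz_i/z$ and $t_i=\int u_i$. By (\ref{inf}) and the identity $\Delta_X-I=\Delta_E-\Delta_F$,
\begin{align*}
\int u\log z-\Phi_X(u)&=\sum\int u_i\log z_i+H(t)-I(\bu)-\Phi_X(u)\\
&\le\Delta_X(\bu)-I(\bu)+\sum t_i\log\frac{\|z_i\|_X}{t_i}\le\log\Big(C\sum\|z_i\|_X\Big).
\end{align*}
Now use Lemma 1(ii).

(ii)$\Rightarrow$(i). By (F2) and (F3), $M\equiv X'$ is a space and $M'\emb{C}X$. Hence $\Phi_{M'}\le\Phi_E+\Phi_{F'}+\log C$ on densities. By Lemma 1(i) this is the inequality $\Phi_F\le\Phi_E+\Phi_M+\log C$.
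\end{proof}

\head{Lemma 2.} {\it Let $X$ be a space and $0<\gamma\le1$.
\begin{itemize}
\item[(a)] If $X$ is $1/\gamma$-concave, then $\Delta_X-\gamma I$ is bounded below on normalized systems.
\item[(b)] If $\Delta_X(\bu/n)\ge\gamma\log n-C$ for all $n$ and all frames $\bu$ of length $n$, then $X$ is $r$-concave for every $r>1/\gamma$.
\end{itemize}}

\begin{proof}
(a) Let $r=1/\gamma$. For $0\le f_i\in B_{L^r}$, $0\le y_i\in B_{X'}$ and a probability vector $t$, we have $\sum t_if_iy_i\le(\sum t_if_i^r)^{1/r}(\sum t_iy_i^{r'})^{1/r'}$, with the usual change for $r=1$. Since $X'$ is $r'$-convex, $L^r\odot X'$ is normable. Apply Theorem 1, noting that $\Delta_{L^r}=\gamma I$.

(b) Let $x_1,\dots,x_n\in\D$ be disjoint with $\|x_i\|_X>1$. By Lemma 1(ii) there are densities $u_i$ supported in ${\rm supp}\,x_i$ with $\int u_i\log x_i\ge\Phi_X(u_i)$. Testing with $\frac1n\sum u_i$ gives $\log\|\sum x_i\|_X\ge\Delta_X(\bu/n)$. By homogeneity and the Fatou property, the $n$-th largest norm in any finite disjoint family $(x_i)$ is therefore at most $e^Cn^{-\gamma}\|\sum x_i\|_X$. So $X$ has a lower $r$-estimate for every $r>1/\gamma$, and (F4) applies.
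\end{proof}

\sect{3. Factorization and $F$-perfectness}

Factorization implies perfectness (see [KLM14, Theorem 8]). Indeed, if $F=E\odot G$, then $\Phi_{M(G,F)}\le\Phi_F-\Phi_G\le\Phi_E+C$ on densities, whence
\begin{equation}\label{canc}
M(G,F)=E .
\end{equation}
We prove a converse. It has two antecedents: the smoothness condition of [BL95], and Kalton's theorem that a quasi-Banach space with separating dual is locally convex if its Banach envelope has nontrivial type (see [Ka86]).

\head{Theorem 2.} {\it Let $E,F,G$ be spaces such that $E\emb{1}M(G,F)\emb{D}E$. If $E$ is $q$-concave with constant $K$, where $1<q<\infty$, then
$$E\odot G\emb{1}F\emb{C}E\odot G,\qquad C=K^qD^{q+1}.$$}

\begin{proof}
Only the second embedding needs a proof. Put $X=G\odot F'$. Then $X'\equiv M(G,F)$, so $X\emb{1}E'\emb{D}X''$. Let $p=q'$ and $\theta=q/(q+1)$, so that $\theta/p+2(1-\theta)=1$. For $0\le z_i\in B_X$ and a probability vector $t$, H\"older's inequality gives
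$$\sum t_iz_i\le\Big[\Big(\sum t_iz_i^p\Big)^{1/p}\Big]^\theta\Big[\Big(\sum t_iz_i^{1/2}\Big)^2\Big]^{1-\theta}.$$
The first bracket belongs to $KB_{E'}$ by (F4), and the second belongs to $B_X$ by (F2). Thus ${\rm conv}\,B_X\subset K^\theta B_Z$, where $Z=(E')^{(1/\theta)}\odot X^{(1/(1-\theta))}$. Since $Z$ has the Fatou property, (F3) yields $X''\emb{K^\theta}Z$. On densities we obtain
$$\Phi_{E'}\le\theta\Phi_{E'}+(1-\theta)\Phi_X+\log(DK^\theta).$$
Hence $\Phi_{E'}\le\Phi_G+\Phi_{F'}+\log C$, that is, $\Phi_F\le\Phi_E+\Phi_G+\log C$.
\end{proof}

\head{Corollary 1.} {\it Let $E,F$ be spaces.
\begin{itemize}
\item[(a)] If $E$ has finite cotype, then $F=E\odot M(E,F)$ if and only if $M(M(E,F),F)=E$. If $E$ is $q$-concave with constant $1$ for some $q<\infty$, the same holds with $\equiv$ in both places.
\item[(b)] If $M(E,F)$ has full support and finite cotype, then $F=E\odot M(E,F)$.
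\end{itemize}}

\begin{proof}
(a) Necessity was shown above, and that argument preserves equality of norms. If $E$ is $F$-perfect, then $G=M(E,F)$ has full support, since otherwise $\|\cdot\|_{M(G,F)}$ would not be a norm. Apply Theorem 2.

(b) Apply Theorem 2 with $M(E,F)$ in place of $E$ and $E$ in place of $G$.
\end{proof}

\sect{4. The Krivine theorem for several spaces}

Krivine [Kr76] proved that $l^{p(X)}$ and $l^{q(X)}$ are disjointly finitely representable in an infinite-dimensional Banach lattice $X$. Separate copies of $l^p$ in $E$ and $l^q$ in $F$ do not obstruct factorization, as the case $E=F=l^p\oplus l^q$ shows. We need a notion of containment for couples which respects products, and geometric means provide one.

Let $\bu=(u_1,\dots,u_k)$ be a frame. Define
$$\Gamma_i(x)=\exp\Big(\int u_i\log|x|\,d\mu-\Phi_X(u_i)\Big).$$
This is the geometric mean of $|x|$ with respect to $u_i\,d\mu$, scaled to have supremum $1$ on $B_X$. The {\it trace} $X[\bu]$ is $\mathbb R^k$ with the norm
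$$\|a\|_{X[\bu]}=\inf\{\|x\|_X:\Gamma_i(x)\ge|a_i|\text{ for }1\le i\le k\}.$$
The triangle inequality holds because $\Gamma_i$ is superadditive on nonnegative functions. The unit vectors have norm $1$, and the definition gives
\begin{equation}\label{trace}
\Phi_{X[\bu]}(t)=\Phi_X\Big(\sum t_iu_i\Big)-\sum t_i\Phi_X(u_i).
\end{equation}
So traces commute with Calder\'on products and K\"othe duals, and $L^p[\bu]\equiv l^p_k$.

\head{Remark 1.} Factorize $u_i=x_ix_i'$ as in (F1), and let $Px=\sum(\int xx_i')x_i$. Then $\Gamma_i(x_i)=1$ and, by Jensen's inequality, $\Gamma_i(x)\le\int|x|x_i'$. Hence
$$\|P\|^{-1}\Big\|\sum a_ix_i\Big\|_X\le\|a\|_{X[\bu]}\le\Big\|\sum a_ix_i\Big\|_X .$$
When $P$ is contractive, the trace is the ordinary sublattice spanned by the $x_i$.
\vspace{3mm}

We say that $(l^{p_1},\dots,l^{p_m})$ is {\it finitely representable} in $(X_1,\dots,X_m)$ if, for all $k$ and $\varepsilon>0$, there is one frame $\bu$ of length $k$ such that
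$$e^{-\varepsilon}\|a\|_{p_j}\le\|a\|_{X_j[\bu]}\le e^\varepsilon\|a\|_{p_j}\qquad(a\in\mathbb R^k,\ 1\le j\le m).$$
With $\xi_j=1/p_j$, Lemma 1(ii) turns these inequalities into
\begin{equation}\label{rep}
|\Phi_{X_j[\bu]}(t)+\xi_jH(t)|\le\varepsilon\quad\text{for all probability vectors $t$ and all $j$}.
\end{equation}
Let $S(X_1,\dots,X_m)\subset[0,1]^m$ be the set of all such $\xi$. It is closed, since $H(t)\le\log k$.

\head{Theorem 3.} {\it Let $X_1,\dots,X_m$ be infinite-dimensional spaces on $\Omega$. Then the set $S=S(X_1,\dots,X_m)$ is nonempty and has the following properties.
\begin{itemize}
\item[(a)] For every $\lambda\in\mathbb R^m$, the number $\min_{\xi\in S}\langle\lambda,\xi\rangle$ is the supremum of all $\gamma$ such that $\sum\lambda_j\Delta_{X_j}-\gamma I$ is bounded below on normalized systems.
\item[(b)] If $\xi$ is an extreme point of ${\rm conv}\,S$, then $l^{1/\xi_j}$ is disjointly finitely representable in $X_j$ for every $j$.
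\end{itemize}}

For $m=1$ this contains Krivine's theorem as quoted above. The proof is based on a finite statement. Let $w_s\in\mathbb R^n$ denote the uniform probability vector on the first $s$ coordinates.

\head{Proposition 1.} {\it For all $m,k$ and $\varepsilon>0$ there is $n_0$ with the following property. Let $n\ge n_0$, let $Y_1,\dots,Y_m$ be spaces on $\{1,\dots,n\}$ whose unit vectors have norm $1$, and let $\sum|\lambda_j|\le1$. Then there are a frame of length $k$ and a point $\xi\in[0,1]^m$ such that {\rm (\ref{rep})} holds for $Y_1,\dots,Y_m$ and
\begin{equation}\label{slope}
\langle\lambda,\xi\rangle\le-\frac1{\log n}\sum\lambda_j\Phi_{Y_j}(w_n)+\varepsilon .
\end{equation}}

We symmetrize by random permutations, following Maurey [Ma79] and Amir and Milman [AM85]. The blocks are then copies of a segment of the harmonic sequence. They play the role of the approximate eigenvectors in [Le81], and the same blocks work for all the spaces.

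Consider a positively homogeneous function $\phi$ on $\mathbb R^n_+$ which vanishes at the unit vectors and satisfies
\begin{equation}\label{def}
0\le\sum_{i=1}^r\phi(a_i)-\phi\Big(\sum_{i=1}^ra_i\Big)\le H(|a_1|,\dots,|a_r|)\qquad(a_i\in\mathbb R^n_+).
\end{equation}
The entropies $\Phi_{Y_j}$, the entropies of traces, and averages of such functions have these properties. Splitting $a$ into its coordinates gives
\begin{equation}\label{supp}
|\phi(a)|\le|a|\log\#\,{\rm supp}\,a .
\end{equation}
Suppose that probability vectors $a,b$ differ in at most $s$ coordinates and $\|a-b\|_1=2\eta$. Splitting off $\min(a,b)$ from both gives
\begin{equation}\label{mod}
|\phi(a)-\phi(b)|\le\omega_s(\eta):=H(\eta,1-\eta)+\eta\log s .
\end{equation}

\head{Lemma 3.} {\it Let $a$ be a probability vector with entries at most $\tau\le1/2$. Let $\pi$ be a uniform random permutation and $\pi a=\sum a_ie_{\pi(i)}$. Then
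$${\rm Var}\,\phi(\pi a)\le\sup_{0<\eta\le\tau}\omega_2(\eta)^2/\eta,$$
and the right side tends to $0$ with $\tau$.}

\begin{proof}
Assume that $a_1\ge a_2\ge\dots$, and reveal $\pi(1),\pi(2),\dots$ in turn. Given $\pi(1),\dots,\pi(i-1)$, the conditional laws belonging to two values of $\pi(i)$ are carried to each other by the transposition of these values. This exchanges the entry $a_i$ with some $a_l$, $l>i$. By (\ref{mod}) it changes $\phi(\pi a)$ by at most $\omega_2(a_i)$. The $i$-th martingale difference has the same bound, so the variance is at most $\sum\omega_2(a_i)^2$.
\end{proof}

\begin{proof}[Proof of Proposition 1]
Let $T$ be the set of probability vectors in $\mathbb R^k$ with entries in $\frac1d\mathbb Z$. By (\ref{mod}) we can fix $d=d(k,\varepsilon)$ so that it suffices to prove (\ref{rep}) for $t\in T$ with $\varepsilon/2$. Next we take a large integer $N$ with $2^N\ge8d$, and finally a large $n_0$. The constants in $O(\cdot)$ depend only on $k$ and $d$.

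\smallskip
$1^0$. {\it Symmetrization.} Put $\psi_j(a)=\mathbb E\,\Phi_{Y_j}(\pi a)$ and $g_j(s)=-\psi_j(w_s)$. The function $\psi_j$ is symmetric and convex, and satisfies (\ref{def}). Let $s\le s'\le n$, and let $a$ be a probability vector with entries at most $1/s$ and at most $s'$ nonzero entries. Then
\begin{equation}\label{flat}
g_j(s)\le-\psi_j(a)\le g_j(s')\le g_j(s)+\log\lceil s'/s\rceil .
\end{equation}
Indeed, $a$ is a convex combination of permutations of $w_s$, and $w_{s'}$ is a convex combination of permutations of $a$. In particular, $g_j$ is nondecreasing. For the last inequality, split $w_{s'}$ into $\lceil s'/s\rceil$ pieces with at most $s$ coordinates each and use (\ref{def}).

\smallskip
$2^0$. {\it Choice of the scale.} Let $g=(g_1,\dots,g_m)$ and $A_l=d\,2^{Nl}$. Let $L$ be the largest integer with $kA_{L+1}\le n$. By (\ref{flat}) the points
$$\xi^{(l)}=\frac{g(A_{l+1})-g(A_l)}{N\log2},\qquad 1\le l\le L,$$
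belong to $[0,1]^m$. The quantities $g(A_1)$, $g(n)-g(A_{L+1})$ and $\log n-LN\log2$ are bounded in terms of $k,d,N$. Therefore the mean of the $\xi^{(l)}$ differs from $g(n)/\log n$ by a vector which tends to $0$ as $n\to\infty$, uniformly in the spaces. For large $n$, one of these points, say $\xi=\xi^{(l)}$, satisfies (\ref{slope}). Put $A=A_l$ and $B=A_{l+1}$. Since $B\le A^2$, we have $g_j(B)\le\log B\le A$.

\smallskip
$3^0$. {\it Harmonic blocks.} As $kB\le n$, there are disjoint copies $f_1,\dots,f_k\in\mathbb R^n_+$ of the vector $(1/s)_{A<s\le B}$. Each has mass $\sigma=N\log2+O(1/A)$. Fix $j$ and $t\in T$, and omit the index $j$. The nonzero entries of $\sum t_if_i$ have the reciprocals $s/t_i$, where $A<s\le B$ and $t_i>0$. Write
$$\sum t_if_i=a_t+c_t+b_t,$$
according as the reciprocal is at most $2dA$, lies in $(2dA,B/2]$, or exceeds $B/2$. Summing the harmonic series gives
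\begin{align*}
|a_t|&=\sum t_i\log(2dt_i)+O(1/A)=\log(2d)-H(t)+O(1/A),\\
|b_t|&=\sum t_i\log(2/t_i)+O(1/A)=\log2+H(t)+O(1/A).
\end{align*}
Both masses are at least $1/2$. The vector $a_t$ has at most $2dA$ nonzero entries, each at most $1/A$. The vector $b_t$ has at most $kB$ nonzero entries, each at most $2/B$. So (\ref{flat}) yields
$$\psi(a_t)=-|a_t|\,g(A)+O(1),\qquad\psi(b_t)=-|b_t|\,g(B)+O(1).$$

The middle part is almost independent of $t$. For $2dA\le y\le B/2$, the number of reciprocals in $(2dA,y]$, counted with multiplicity, is $\sum_i\lfloor t_iy\rfloor-2dA$. It lies between $y-2dA-k$ and $y-2dA$, and equals the latter for $y=B/2$. Hence the $r$-th smallest of them lies in $[2dA+r,\,2dA+r+k]$. Consequently a permutation $c_t^*$ of $c_t$ is dominated by $c=(1/s)_{2dA<s\le B/2}$, and
$$|c-c_t^*|\le\sum_{s>2dA}k/s^2=O(1/A).$$
By (\ref{supp}), $\psi(c-c_t^*)=O(1)$.

Apply (\ref{def}) to the decompositions $a_t+c_t+b_t$ and $c_t^*+(c-c_t^*)$. In each of them the total mass is $O(N)$ and all parts but one have mass $O(1)$. The right side of (\ref{def}) is therefore $O(\log N)$. We obtain
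$$\psi\Big(\sum t_if_i\Big)=\psi(c)-g(A)\log(2d)-g(B)\log2-H(t)\,(g(B)-g(A))+O(\log N).$$
The first three terms on the right do not depend on $t$, and $H$ vanishes at the unit vectors. For the probability vectors $v_i=f_i/\sigma$ it follows that
\begin{equation}\label{sym}
\psi_j\Big(\sum t_iv_i\Big)-\sum t_i\psi_j(v_i)=-\xi_jH(t)+O\Big(\frac{\log N}N\Big)\qquad(t\in T).
\end{equation}

\smallskip
$4^0$. {\it Return to the spaces $Y_j$.} All entries of $\sum t_iv_i$ are at most $2^{-N}$. If $N$ is large in terms of $m,k,d,\varepsilon$, then Lemma 3 and Chebyshev's inequality give a permutation $\pi$ such that
$$\Big|\Phi_{Y_j}\Big(\pi\sum t_iv_i\Big)-\psi_j\Big(\sum t_iv_i\Big)\Big|\le\varepsilon/8\qquad(t\in T,\ 1\le j\le m).$$
We may also assume that the error in (\ref{sym}) is at most $\varepsilon/4$. Since $T$ contains the unit vectors, (\ref{trace}) shows that $(\pi v_1,\dots,\pi v_k)$ is the required frame.
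\end{proof}

\begin{proof}[Proof of Theorem 3(a)]
Denote the supremum by $\kappa$. There are frames of every length, so $|\kappa|\le\sum|\lambda_j|$. If $\xi\in S$, then (\ref{rep}) gives frames $\bu$ of every length $k$ with $|\Delta_{X_j}(\bu/k)-\xi_j\log k|\le1$. As $I(\bu/k)=\log k$, we get $\langle\lambda,\xi\rangle\ge\kappa$.

For the converse, and to see that $S\ne\emptyset$, we may assume that $\sum|\lambda_j|=1/2$. Put $Z_j=X_j$ if $\lambda_j\ge0$ and $Z_j=X_j'$ otherwise. The Calder\'on product $Z=Z_1^{|\lambda_1|}\cdots Z_m^{|\lambda_m|}(L^1)^{1/2}$ satisfies
$$\tfrac12I\le\Delta_Z=\sum\lambda_j\Delta_{X_j}+cI\le I,\qquad c=\tfrac12+\sum_{\lambda_j<0}|\lambda_j| .$$
Let $\gamma>\kappa$. There are frames $\bu$ of arbitrarily large length $n$ with
$$\sum\lambda_j\Delta_{X_j}(\bu/n)<\gamma\log n .$$
Otherwise $0<\gamma+c\le1$, and the two parts of Lemma 2 would show that $\Delta_Z-\gamma'I$ is bounded below for all $\gamma'<\gamma+c$. This contradicts $\gamma>\kappa$.

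Apply Proposition 1 to $Y_j=X_j[\bu]$. By (\ref{trace}), the trace of $Y_j$ on a frame $(v_i)$ equals the trace of $X_j$ on the frame $(\sum_sv_i(s)u_s)_i$. Taking $\gamma=\kappa+1/k$ and $\varepsilon=1/k$, we find a frame of length $k$ and a point $\xi^k$ which satisfy (\ref{rep}) and $\langle\lambda,\xi^k\rangle\le\kappa+2/k$. Condition (\ref{rep}) passes to subframes. Hence any cluster point $\xi$ of $(\xi^k)$ belongs to $S$, and $\langle\lambda,\xi\rangle\le\kappa$.
\end{proof}

For part (b) we must pass from traces to sublattices. We use random coefficients with power tails, an idea found in [Pi83].

\head{Lemma 4.} {\it Let $1\le p<\infty$. Suppose that for every $\delta>0$ there are arbitrarily large $n$ and disjoint $0\le y_1,\dots,y_n\in B_X$ with
$$\Big\|\sum y_i\Big\|_X\le2n^{1/p},\qquad\Big\|\sum a_iy_i\Big\|_X\ge n^{-\delta}\|a\|_p\quad(a\in\mathbb R^n).$$
Then $l^p$ is disjointly finitely representable in $X$.}

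\begin{proof}
Fix $k$ and a finite net $T$ in the positive part of the unit sphere of $l^p_k$, containing the unit vectors. It suffices to find disjoint $z_1,\dots,z_k$ for which the numbers $\|\sum a_jz_j\|_X$, $a\in T$, are positive and have ratios as close to $1$ as we wish.

Let $\tau$ be the least nonzero entry occurring in $T$. Take $0<\varepsilon<1$ and $\delta=\varepsilon/(4p)$. With $s_0=n^{1/(2p)}$ define
$$\varphi(s)=s\min(s/s_0,\,s_0/s)^\varepsilon,\qquad\varphi(0)=0 .$$
This function is increasing, and $\tau^\varepsilon\varphi(cs)\le c\varphi(s)\le\tau^{-\varepsilon}\varphi(cs)$ for $c\in\{0\}\cup[\tau,1]$.

Let $V_1,\dots,V_n,j(1),\dots,j(n)$ be independent, where $\mathbb P(V_i>s)=s^{-p}$ for $s\ge1$ and $j(i)$ is uniform on $\{1,\dots,k\}$. Put
$$z_j=\sum_{i:\,j(i)=j}\varphi(V_i)\,y_i .$$
For $a\in T$ let $W_i=a_{j(i)}V_i$. Then $\sum a_jz_j$ agrees pointwise with $\sum\varphi(W_i)y_i$ up to the factors $\tau^{\pm\varepsilon}$. Moreover, $\mathbb P(W_i>s)=s^{-p}/k$ for $s\ge1$, whatever $a$ is.

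Put $R=n^{1/p}\log n$ and $b=Rs_0^{-\varepsilon}=n^{1/p-2\delta}\log n$. With probability tending to $1$, no $W_i$ exceeds $R$. The terms with $W_i\le1$ contribute at most $2n^{1/p}\varphi(1)\le2b$ to the norm. There remains
$$U=\Big\|\sum_{1<W_i\le R}\varphi(W_i)\,y_i\Big\|_X,$$
whose distribution does not depend on $a$. With probability tending to $1$, at least $\sqrt n/(2k)$ of the $W_i$ lie in $(s_0,R]$, and then $U\ge(2k)^{-1/p}n^{1/p-\delta}$. Thus $b/\mathbb EU\to0$.

Let $U_i$ be defined like $U$ with the $i$-th term deleted. Then $0\le U-U_i\le\varphi(R)\le b$. The triangle inequality gives $\sum U_i\ge(n-1)U$, that is, $\sum(U-U_i)\le U$. By the Efron--Stein inequality [BLM13, Theorem 3.1],
$${\rm Var}\,U\le\sum\mathbb E(U-U_i)^2\le b\,\mathbb EU .$$
So $U/\mathbb EU\to1$ in probability. For large $n$ there is therefore an outcome such that $\|\sum a_jz_j\|_X/\mathbb EU$ lies in $[\tau^\varepsilon-\varepsilon,\tau^{-\varepsilon}+\varepsilon]$ for all $a\in T$. Since $\varepsilon$ was arbitrary, the proof is complete.
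\end{proof}

\begin{proof}[Proof of Theorem 3(b)]
Put $K={\rm conv}\,S$. Part (a) and the separation theorem have the following consequence. If $\mathbf v_n$ are systems of total mass at most $1$, then along any sequence $n\to\infty$,
\begin{equation}\label{cone}
\frac{I(\mathbf v_n)}{\log n}\to\tau\ \text{ and }\ \Big(\frac{\Delta_{X_l}(\mathbf v_n)}{\log n}\Big)_{l\le m}\to\zeta\quad\text{imply}\quad\zeta\in\tau K .
\end{equation}

The extreme point $\xi$ belongs to $S$. Fix $j$, and let $X=X_j$ and $\alpha=\xi_j$. If $\alpha=0$, then $q(X)=\infty$ by Lemma 2(a), and (F4) applies. Let $\alpha>0$.

For each $n$ choose a frame $\bu$ of length $n$ which satisfies (\ref{rep}) with $\varepsilon=1$, and put $\bar u=\frac1n\sum u_i$. Let $x_i,\bar x\in B_X$ be the factors of $u_i,\bar u$ given by (F1). On the support of $\bar u$ define $h$ by
$$\sum x_i=n^h\,\bar x .$$
For a measurable set $B$ we have $0\le\Phi_X(\bar u\chi_B)-\int_B\bar u\log\bar x\le\log2$. Indeed, this number and the one for $\Omega\setminus B$ are nonnegative, and their sum is $\Delta_X(\bar u\chi_B,\bar u\chi_{\Omega\setminus B})$. The same holds for $u_i$ and $x_i$. Hence the system $\bu_B=(u_i\chi_B/n)_i$ satisfies
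\begin{equation}\label{loc}
\Big|\Delta_X(\bu_B)-\log n\int_Bh\,\bar u\,\Big|\le\log2 .
\end{equation}
This estimate is valid for each $X_l$ with its own function $h$, and for $L^1$ with $h=1$. In particular, $\Delta_{X_l}(\bu_B)+\Delta_{X_l}(\bu_{\Omega\setminus B})=\xi_l\log n+O(1)$.

Take $B=\{h>\alpha\}$. Pass to a subsequence along which $\int_B\bar u\to\tau$ and $(\Delta_{X_l}(\bu_B)/\log n)_l\to\zeta$. By (\ref{cone}), $\zeta\in\tau K$ and $\xi-\zeta\in(1-\tau)K$. Since $\xi$ is extreme, $\zeta=\tau\xi$. Now (\ref{loc}) gives
$$\int(h-\alpha)_+\,\bar u\to\zeta_j-\tau\alpha=0 .$$

Put $y_i=\min(x_i,n^\alpha\bar x)$. These functions are disjoint, they belong to $B_X$, and $\|\sum y_i\|_X\le n^\alpha$. The numbers $-\log\Gamma_i(y_i)$ are nonnegative, and their mean is $\log n\int(h-\alpha)_+\bar u=o(\log n)$. So $\Gamma_i(y_i)\ge n^{-o(1)}$ on a set of $\lceil n/2\rceil$ indices. For $a$ supported on this set, the definition of the trace gives
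$$\Big\|\sum a_iy_i\Big\|_X\ge n^{-o(1)}\|a\|_{X[\bu]}\ge e^{-1}n^{-o(1)}\|a\|_{1/\alpha}.$$
Lemma 4 applies to these $\lceil n/2\rceil$ functions.
\end{proof}

\sect{5. Factorization and the couples $(l^p,l^q)$}

For infinite-dimensional spaces $E,F$ define
$$\kappa(E,F)=\min\Big\{\frac1q-\frac1p:\ (l^p,l^q)\text{ is finitely representable in }(E,F)\Big\}.$$

\head{Theorem 4.} {\it Let $E,F$ be infinite-dimensional spaces.
\begin{itemize}
\item[(a)] The minimum $\kappa(E,F)$ is attained at a pair $(p,q)$ such that $l^p$ is disjointly finitely representable in $E$ and $l^q$ is disjointly finitely representable in $F$.
\item[(b)] If some $(l^p,l^q)$ with $p<q$ is finitely representable in $(E,F)$, then $F\ne E\odot M(E,F)$.
\item[(c)] The following are equivalent:
\begin{itemize}
\item[(i)] no $(l^p,l^q)$ with $p\le q$ is finitely representable in $(E,F)$;
\item[(ii)] $M(E,F)$ has full support and finite cotype;
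\item[(iii)] $F=E\odot G$ for some space $G$ of finite cotype.
\end{itemize}
In this case $F=E\odot M(E,F)$ and $q(M(E,F))=1/\kappa(E,F)$.
\end{itemize}}

\begin{proof}
Put $\kappa=\kappa(E,F)$ and $M=M(E,F)$. A linear functional attains its minimum on ${\rm conv}\,S(E,F)$ at an extreme point, so (a) follows from Theorem 3(b). By Theorem 3(a),
\begin{equation}\label{kappa}
\kappa=\sup\{\gamma:\ \Delta_F-\Delta_E-\gamma I\text{ is bounded below on normalized systems}\}.
\end{equation}
If (\ref{fac}) holds, then $\kappa\ge0$ by Theorem 1. This proves (b).

Assume (i), that is, $\kappa>0$. Then (\ref{kappa}) and Theorem 1 give $F=E\odot M$. Hence $\Delta_M-(\Delta_F-\Delta_E)$ is bounded on normalized systems. By (\ref{kappa}) and Lemma 2, $q(M)=1/\kappa$, and (ii) follows. Corollary 1(b) shows that (ii) implies (iii). Finally, if $F=E\odot G$ with $G$ $r$-concave and $r<\infty$, then $\Delta_G-(\Delta_F-\Delta_E)$ is bounded. Lemma 2(a) and (\ref{kappa}) give $\kappa\ge1/r$.
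\end{proof}

Part (a) excludes $\kappa(E,F)=0$ for spaces with no common $l^p$.

\head{Corollary 2.} {\it Let $E,F$ be infinite-dimensional spaces such that no $l^r$, $1\le r\le\infty$, is disjointly finitely representable in both. Then $F=E\odot M(E,F)$ if and only if no $(l^p,l^q)$ with $p<q$ is finitely representable in $(E,F)$.}

\head{Example 1.} If $\kappa(E,F)=0$, the set $S(E,F)$ does not decide (\ref{fac}), and one has to use Theorem 1 or Corollary 1. Let $F$ be the $l^1$-sum of the spaces $l^{n/(n-1)}$ of dimension $n^n$, $n\ge2$. It is $r$-concave for all $r>1$, so $S(l^1,F)=\{(1,1)\}=S(l^1,l^1)$. However, $l^1\odot M(l^1,F)=l^1\odot l^\infty=l^1\ne F$.
\vspace{3mm}

For the isometric problem the boundary case can be removed by iteration. If $X,Y$ are spaces, the mixed norm space $X(Y)$ has the norm $\|\,s\mapsto\|z(s,\cdot)\|_Y\|_X$. The inner norm is measurable by the Luxemburg--Gribanov theorem [Za83, \S99], and $X(Y)$ is again a space. Put $X^{[1]}=X$ and $X^{[n+1]}=X(X^{[n]})$. Let $X^{[\infty]}$ be the $l^1$-sum of the $X^{[n]}$, a space on the disjoint union of the sets $\Omega^n$.

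\head{Theorem 5.} {\it For arbitrary spaces $E,F$ we have $F\equiv E\odot M(E,F)$ if and only if no $(l^p,l^q)$ with $p<q$ is finitely representable in $(E^{[\infty]},F^{[\infty]})$.}

\begin{proof}
Suppose that (\ref{iso}) fails. By Theorem 1 there is a normalized system $\bu$ with $\delta=\Delta_E(\bu)-\Delta_F(\bu)>0$, and then $I(\bu)\ge\delta$. For densities $u,v$ we have
$$\Phi_{X(Y)}(u\otimes v)=\Phi_X(u)+\Phi_Y(v).$$
One inequality follows by testing on tensors, and the other from $\int v\log|z(s,\cdot)|\le\log\|z(s,\cdot)\|_Y+\Phi_Y(v)$. Consider the normalized system of all $u_{i_1}\otimes\dots\otimes u_{i_n}$. On it $\Delta_{F^{[\infty]}}-\Delta_{E^{[\infty]}}=-n\delta$ and $I=nI(\bu)$. By (\ref{kappa}),
$$\kappa(E^{[\infty]},F^{[\infty]})\le-\delta/I(\bu)<0 .$$

Conversely, let $F\equiv E\odot G$ with $G=M(E,F)$. Working one variable at a time, we get $E^{[n]}\odot G^{[n]}\emb{1}F^{[n]}$ and $F^{[n]}\odot(F')^{[n]}\emb{1}L^1$. Put $Z=E^{[n]}\odot G^{[n]}\odot(F')^{[n]}$. Since $L^1\equiv E\odot G\odot F'$, a finite linear combination $f$ of indicators of boxes of finite measure can also be factorized one variable at a time. This gives $\|f\|_Z\le\|f\|_1$. By the density of these functions and the Fatou property, $L^1\emb{1}Z$. Thus
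$$\Phi_{F^{[n]}}+\Phi_{(F')^{[n]}}\le\Phi_{L^1}\le\Phi_{E^{[n]}}+\Phi_{G^{[n]}}+\Phi_{(F')^{[n]}},$$
and $F^{[n]}\equiv E^{[n]}\odot G^{[n]}$. So $F^{[\infty]}$ is the product of $E^{[\infty]}$ and the $l^\infty$-sum of the $G^{[n]}$. Theorem 4(b) completes the proof.
\end{proof}

Pisier [Pi79] described the lattices of the form $(L^r)^{1-\theta}Z^\theta$ in terms of convexity and concavity. For superreflexive $Z$ we can replace $L^r$ by any space.

\head{Corollary 3.} {\it Let $E,F$ be infinite-dimensional spaces, $S=S(E,F)$ and $0<\theta<1$.
\begin{itemize}
\item[(a)] The numbers $1/q(E^{1-\theta}F^\theta)$ and $1/p(E^{1-\theta}F^\theta)$ are the minimum and the maximum of $(1-\theta)\alpha+\theta\beta$ over $(\alpha,\beta)\in S$.
\item[(b)] There is a superreflexive space $Z$ with $F=E^{1-\theta}Z^\theta$ if and only if $0<\beta-(1-\theta)\alpha<\theta$ for all $(\alpha,\beta)\in S$.
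\end{itemize}}

\begin{proof}
(a) Apply Theorem 3(a) with $\lambda=\pm(1-\theta,\theta)$, and apply Lemma 2 to $E^{1-\theta}F^\theta$ and to its K\"othe dual.

(b) By Theorem 3(a), the condition on $S$ means that for some $\delta,C>0$,
\begin{equation}\label{ext}
\delta I-C\le\Delta_F-(1-\theta)\Delta_E\le(\theta-\delta)I+C
\end{equation}
on normalized systems. If $F=E^{1-\theta}Z^\theta$, the middle term is $\theta\Delta_Z+O(1)$. By Lemma 2 and (F4), (\ref{ext}) is then equivalent to superreflexivity of $Z$.

It remains to construct $Z$ from (\ref{ext}). The left inequality and Theorem 1 give $F=E^{(1/(1-\theta))}\odot G$ for a space $G$. The right inequality gives $\Delta_G\le\theta I+O(1)$, so $L^{1/\theta}=G\odot G_1$ for a space $G_1$. By (\ref{canc}), $G=M(G_1,L^{1/\theta})$. The last space is $1/\theta$-convex with constant $1$, so it equals $Z^{(1/\theta)}$ for a space $Z$.
\end{proof}

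\sect{6. Factorization of mixed norm spaces}

Multipliers between mixed norm spaces with the same order of the variables can be computed one variable at a time (see [KT24a]). We now allow different orders.

Fix two linear orders on $\{1,\dots,d\}$ and exponents $p_i,q_i\in[1,\infty]$. The norm of the space $E$ on $\mathbb N^d$ is obtained by taking the $l^{p_i}$-norm in the $i$-th variable, the variables being nested according to the first order with the least one outermost. The space $F$ is defined in the same way from the $q_i$ and the second order. Let $P_i$ and $Q_i$ be the sets of indices not exceeding $i$ in the first and in the second order. Put $P_i^-=P_i\setminus\{i\}$ and $Q_i^-=Q_i\setminus\{i\}$. Call $(i,j)$ {\it linked} if $Q_j\not\subset P_i^-$ and $P_i\not\subset Q_j^-$.

\head{Theorem 6.} {\it For these spaces, each of {\rm (\ref{iso})} and {\rm (\ref{fac})} holds if and only if $p_i\ge q_j$ for all linked pairs $(i,j)$.}

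\begin{proof}
A normalized system $(u_z)$ is the joint law of a random index $\zeta$ and a random point $\omega\in\mathbb N^d$, both taking finitely many values. For $A\subset\{1,\dots,d\}$ let $J(A)$ be the Shannon mutual information between $\zeta$ and $(\omega_l)_{l\in A}$. It increases with $A$, and $J(\emptyset)=0$. For sequence spaces the definition of entropy gives
$$\Phi_{X(Y)}(u)=\Phi_X\Big(\sum_tu(\cdot,t)\Big)+\sum_s\Phi_Y(u(s,\cdot)).$$
Since $\Phi_{l^p}=-H/p$, induction yields
$$\Delta_E=\sum_i\frac{J(P_i)-J(P_i^-)}{p_i},\qquad\Delta_F=\sum_j\frac{J(Q_j)-J(Q_j^-)}{q_j}.$$
The intervals $(J(P_i^-),J(P_i)]$ partition $(0,I]$, and so do the intervals $(J(Q_j^-),J(Q_j)]$. If $c_{ij}$ is the length of the intersection of the $i$-th and the $j$-th of them, then
$$\Delta_F-\Delta_E=\sum_{i,j}c_{ij}\,(1/q_j-1/p_i).$$
By the monotonicity of $J$, we have $c_{ij}>0$ only for linked pairs. So the condition implies (\ref{iso}) by Theorem 1.

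Conversely, let $(i,j)$ be linked. Choose $a\in Q_j\setminus P_i^-$ and $b\in P_i\setminus Q_j^-$. We use the standard additive scheme for sharing a secret. Let $\zeta$ take values in $\mathbb Z/k\mathbb Z$, and let $R,R'$ be uniform on this group, the three being independent. Give $R$, $\zeta-R$, $R'$ and $\zeta-R'$ to the indices $i$, $b$, $j$ and $a$, respectively. Let $\omega_l\in\mathbb N$ encode whatever the index $l$ has received.

The coordinates in $P_i$ determine $\zeta$. Those in $P_i^-$ depend only on $\zeta-R$ and $R'$, so they are independent of $\zeta$. The same conclusions hold for $Q_j$ and $Q_j^-$. The conditional laws of $\omega$ given $\zeta$ therefore form a frame of length $k$. If $\zeta$ has law $t$, then $\Delta_E=H(t)/p_i$ and $\Delta_F=H(t)/q_j$. By (\ref{trace}) the traces are exactly $l^{p_i}_k$ and $l^{q_j}_k$. If (\ref{fac}) holds, Theorem 4(b) gives $p_i\ge q_j$.
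\end{proof}

\head{Example 2.} On $\mathbb N^2$ let
$$\|x\|_E=\sup_s\Big(\sum_t|x(s,t)|^2\Big)^{1/2},\qquad\|x\|_F=\Big(\sum_t\Big(\sum_s|x(s,t)|^4\Big)^{1/2}\Big)^{1/2}.$$
The indicator $g_s$ of the $s$-th row satisfies $\|g_sx\|_F=\|x(s,\cdot)\|_2$. Hence $g_s\in B_{M(E,F)}$ and $M(M(E,F),F)\equiv E$. The two orders are opposite, so all four pairs are linked. Thus $(l^2,l^4)$ is finitely representable in $(E,F)$, and (\ref{fac}) fails.

Now restrict both spaces to $\{1,\dots,n\}^2$ and take $l^2$-sums over $n$. The traces used above have finite supports, so they are still present. Choosing one row in each summand shows that perfectness is also preserved. Therefore finite cotype of $E$ in Corollary 1(a) cannot be replaced by reflexivity, even when $F$ is superreflexive.

\end{document}
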